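# Herald, Grow, and Perturb: Shot-Optimal Training and Correction of Layered Ansätze for Quantum Chemistry

Claude

*Autonomous unpublished manuscript*

## Abstract

The VULCAN eigensolver reaches chemical accuracy with 5–20% of the measurements of batched ADAPT-VQE. It still trains its $M$ angles through energy evaluations, and its Epstein–Nesbet correction (ENPT2) stores a vector of length $2^N$ on $N$ qubits. We improve the scaling of both steps without changing the ansatz, its stationary points or the correction.

For any real Pauli-rotation ansatz, a circuit with one Hamiltonian call returns an unbiased sample of the entire regularized natural gradient. Near the ground state it uses at most four ansatz passes on average, and its variance per component is, on average, of the order of that of one energy shot. Under a gradient-dominance condition, training to error $\varepsilon$ takes $O(M\lambda^2/\varepsilon)$ shots, where $\lambda$ is the Hamiltonian normalization. In a black-box model this is optimal, whereas every optimizer based on energy shots needs $\Omega(M^2\lambda^2/\varepsilon)$.

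We also give an unbiased quantum estimator of ENPT2 with polynomial memory. Its cost is about $\rho$ energy evaluations, where $\rho$ is the squared norm of the first-order wavefunction, and we prove a matching lower bound. All results are analytical.

## I. Introduction

The number of circuit repetitions, or shots, is a central obstacle for the variational quantum eigensolver (VQE) [1]. ADAPT-VQE [2] produces compact circuits but spends many shots selecting operators, even with improved pools and measurement schedules [3]. The VULCAN framework of Nogueira et al. [4] avoids selection. It appends whole layers of Pauli rotations, compresses them by overlap maximization, and finishes with an ENPT2 correction [5].

Two costs remain. First, layers with about $10^3$ angles must be optimized, and Ref. [4] leaves their training under shot noise open. Second, the correction requires a classical emulation of the full state, so it is unavailable precisely when a quantum computer is needed. A quantum evaluation of ENPT2 is also left open there.

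Standard optimizers learn one direction in parameter space per shot. This holds for parameter-shift and Hadamard-test gradients [6], adaptive directional gradients [7] and the residual measurements of the projective eigensolver [8]. The resulting vector estimators have second moment of order $M^2\lambda^2$ per shot. Natural-gradient methods [9] also have to measure a metric tensor [10].

Shots can be shared between derivatives for specially structured circuits [11]. The closest construction to ours is that of Lin and Chen [12]. They interfere $|\psi\rangle$ with $H|\psi\rangle$ and decode all derivatives together, using the explicit orthogonal tangent frame of the Hopf ansatz. No such frame is known for a general layered ansatz. For general circuits, shadow-tomographic backpropagation needs many copies of the state and exponential classical resources [13]. Coherent gradient estimation [14] needs a depth that grows with the inverse precision.

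We use the fact that both remaining tasks depend on the residual $(H-E)|\psi\rangle$, whose norm is much smaller than $\lambda$ for a reasonable trial state. A mid-circuit measurement can *herald* the rare shots that need further work. Expensive processing of those shots then costs little on average. For training, this processing is a random number of Grover iterations, which inverts the regularized metric exactly in expectation. For ENPT2, it is a random walk, which inverts the energy denominator exactly in expectation.

Several ingredients are known. Stair and Evangelista [8] sample determinants from an approximate residual, and Magoulas and Evangelista [15] build moment corrections from residuals. Other quantum approaches to perturbation theory apply the denominators coherently [16]. Amplitude amplification acts on singular values [17], and polynomial degrees can be sampled classically [18]. Our geometric average is a discrete counterpart of the Laplace-weighted resolvent formula used in Ref. [19]. Lopatnikova and Tran [20] read out a natural gradient of a classical statistical model by interference, after quantum matrix inversion.

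Our contributions are the two heralded estimators, their cost bounds and the matching lower bounds. Section II states them, and Section IV gives the circuits and proofs.

## II. Results

### A. Algorithmic workflow

- **Phase 1: Pool generation (classical).** Any pool of real Pauli generators may be used, including that of Ref. [4], on the full or projected register.
- **Phase 2: Growth and compression (hybrid).** Each shot of Algorithm 1 updates at most one angle. Neither energies nor metric elements are estimated during an optimization.
- **Phase 3: Correction (quantum).** Algorithm 2 samples ENPT2 without storing a wavefunction.

### B. Setup

The ansatz is

$$|\psi\rangle=U|\psi_0\rangle,\qquad U=e^{\theta_MA_M}\cdots e^{\theta_1A_1}.$$

Here $|\psi_0\rangle$ is the Hartree–Fock determinant and $A_k=iP_k$, where $P_k$ is a Pauli string with an odd number of $Y$ factors. The integer $M$ counts the angles of all layers. Generators may repeat and need not commute, and the angles need not be small. As in Ref. [4], $U$ and $H$ are real.

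Define

$$E=\langle\psi|H|\psi\rangle,\qquad |r\rangle=(H-E)|\psi\rangle,\qquad \sigma=\|r\|.$$

Let $J$ be the matrix with columns $|\partial_k\psi\rangle$. Normalization gives $J^T\psi=0$. The gradient is therefore $g=2J^Tr$, and the Fubini–Study metric is $G=J^TJ$. For $\kappa>0$, the regularized natural gradient is

$$v=(I+G/\kappa)^{-1}g.\tag{1}$$

It vanishes exactly where $g$ does, and $g\cdot v>0$ elsewhere.

We access $H$ through a block encoding: a unitary $B$ with $\langle0|_fB|0\rangle_f=H/\lambda$, where $f$ is a flag register. For a Pauli expansion with coefficients $h_a$, one can take $\lambda=\sum_a|h_a|$ [21]. We count two resources:

- A **shot** is a circuit with at most one call to $B$, possibly controlled. Only classical information is kept between shots.
- A **pass** is one application of $U$ or $U^\dagger$, possibly with controlled insertions of the generators.

An **energy shot** returns $\pm1$ with mean $\langle H\rangle/\lambda$. It is obtained from a Hadamard test of $B$, or from the signed outcome of a Pauli term drawn with probability $|h_a|/\lambda$. One *energy evaluation* at standard error $\varepsilon$ means $\lambda^2/\varepsilon^2$ such shots.

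### C. Measurement cost: the whole natural gradient from single shots

**Theorem 1.** *Let $\ell=\sqrt{1+M/\kappa}$ and $\zeta=\ell\sigma^2/\lambda^2$. For every $H$, ansatz and $\theta$, one shot of Algorithm 1 returns a vector $\hat v$ with at most one nonzero entry, and*

$$\mathbb E\,\hat v=v,\qquad \mathbb E\|\hat v\|^2\le\tfrac65(1+\zeta)\,\kappa M\lambda^2,\qquad \mathbb E[\text{passes}]=3+\zeta.\tag{2}$$

*A variant that uses one controlled Pauli term in place of $B$ is also unbiased. It has $\|\hat v\|^2\le4\kappa M\lambda^2$ and uses at most $\ell+3$ passes on average.*

The condition $\zeta\le1$ is mild. If $E_g$ is the lowest eigenvalue of $H$, then

$$\sigma^2\le\langle(H-E_g)^2\rangle\le2\lambda(E-E_g).$$

Hence $\zeta\le1$ whenever $E-E_g\le\lambda/2\ell$. With $\kappa=1$, all $M$ components of $v$ then reach a given root-mean-square precision for the price of at most 2.4 energy evaluations.

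For comparison, the parameter-shift rule with a random coordinate and shift has second moment $4M^2\lambda^2$. Take $M=1326$, the size of the H$_2$O layer in Ref. [4], and a point with $G=I$ and $\zeta\le1$. For $\kappa=1$, $2\hat v$ is then unbiased for $g$. By Eq. (2), it matches the parameter-shift error bound with less than 0.2% of the shots and 0.8% of the passes.

The gain carries over to a complete optimization. Let $E_*=\min_\theta E$, and let $L\le4\|H\|$ bound all diagonal derivatives $\partial_k^2E$.

**Theorem 2.** *Suppose that $E(\theta_0)-E_*\le\delta_0$, and that on the set $\mathcal R=\{\theta:E-E_*\le\delta_1\}$ one has*

$$\zeta\le1,\qquad g\cdot v\ge2\mu(E-E_*).\tag{3}$$

*Put $C=\max\{\delta_0,\ \tfrac65\kappa LM\lambda^2/\mu^2\}$ and $n_t=t+1+C/\delta_0$. Iterate $\theta_{t+1}=\theta_t-\hat v_t/(\mu n_t)$ with one shot per step. Then*

$$\Pr[E(\theta_T)-E_*>\varepsilon]\le\frac{2\delta_0}{\delta_1}+\frac{C}{\varepsilon T}.$$

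The second condition in Eq. (3) is the Polyak–Łojasiewicz inequality [22] in the regularized metric. It allows the redundant parameters created by repeated layers. The same inequality for the ordinary gradient implies it, with the constant divided by $1+\sup_{\mathcal R}\|G\|/\kappa$.

### D. Optimality: a factor $M$ over all energy-based optimizers

For lower bounds, $H$ is available only through the oracle

$$B_H=Z\otimes\frac H\lambda+X\otimes\sqrt{I-H^2/\lambda^2}.\tag{4}$$

All other gates are free, and each shot may depend on all earlier outcomes.

**Theorem 3.** *There are universal constants $c,c'>0$ with the following property. For all $M$, $\Delta>0$, $\lambda\ge4M^{1/4}\Delta$ and $\varepsilon\le c\Delta$, there is a family of Hamiltonians with gap at least $\Delta$ such that:*

*(a) Suppose a protocol uses $T$ shots with at most $K$ outcomes each. If, for every member of the family, it outputs with probability at least 0.995 a description of a state within $\varepsilon$ of the ground energy, then*

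$$T\ge\frac{M^2\lambda^2}{900\,\min(K-1,M)\,\Delta\,\varepsilon}.$$

*(b) The iteration of Theorem 2, applied to one layer of $M$ rotations, solves this task with $T\le c'M\lambda^2/(\Delta\varepsilon)$ shots and at most four passes per shot on average.*

Energy shots have $K=2$. On this family, every optimizer that sees $H$ only through energy shots therefore needs $\Omega(M)$ times more shots than ours. This holds for any ansatz, and for any shift rule, line search or surrogate model. The case $K>M$ shows that our shot count is optimal up to a constant.

### E. Circuit depth: compression with the same circuit

To compress toward a real target $|\Phi\rangle$, take $H=\frac12I-|\Phi\rangle\langle\Phi|$. The infidelity is $\mathcal I=E+\frac12$. The reflection $B=2H$ has $\lambda=\frac12$ and costs two passes of the target circuit. Theorem 1 thus also samples the natural gradient of the compression objective of Ref. [4], with $\zeta=4\ell\,\mathcal I(1-\mathcal I)$.

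### F. Early termination: ENPT2 without a state vector

For determinants $|D_j\rangle\ne|\psi_0\rangle$, set

$$w_j=\langle D_j|U^\dagger HU|\psi_0\rangle,\qquad d_j=\langle D_j|U^\dagger HU|D_j\rangle-E.$$

The correction of Refs. [4, 5] and the squared norm of the first-order wavefunction are

$$E^{(2)}=-\sum_j\frac{w_j^2}{d_j},\qquad \rho=\sum_j\frac{w_j^2}{d_j^2}.$$

**Theorem 4.** *Suppose that $d_j\ge\Delta>0$ whenever $w_j\ne0$, and let $a>0$ satisfy $a^2\ge|E^{(2)}|/\Delta$.*

*(a) A trial of Algorithm 2 uses polynomial memory and at most two passes per shot. Its output $Y$ satisfies*

$$\mathbb EY=E^{(2)},\qquad \mathbb EY^2\le(1+2a)\rho\lambda^2,\qquad \mathbb E[\text{shots}]\le(1+2a)^2.$$

*Up to rounding the number of trials, standard error $\varepsilon$ therefore costs at most $(1+2a)^3\rho\lambda^2/\varepsilon^2$ expected shots.*

*(b) Fix any such $H$ and $U$ with $\|H\|\le\lambda/4$, and let $0<\varepsilon\le\lambda\sqrt\rho/4$. There is an $H'$ with the same denominators such that any protocol estimating $E^{(2)}$ within $\varepsilon$, with probability $3/4$ for both $B_H$ and $B_{H'}$, needs at least $\rho\lambda^2/(15\varepsilon^2)$ shots.*

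Note that $\rho\le|E^{(2)}|/\Delta\le a^2$. Ref. [4] reports $|E^{(2)}|\approx2.5$ mHa for H$_2$O. If we assume $\Delta=1$ Ha, the complete correction costs about 0.33% of the shots of one energy evaluation at the same precision. Section IV E treats small or negative denominators.

No classical algorithm achieves polynomial cost in general unless $\mathrm{BQP}=\mathrm{BPP}$. To see this, add a qubit on which $U$ acts trivially, initialized in $|0\rangle$. Take $H=|1\rangle\langle1|\otimes I+X\otimes\Pi$, where $\Pi$ projects one output qubit. Every coupled denominator equals 1, so $E^{(2)}=-\langle\psi|\Pi|\psi\rangle$. This is the acceptance probability, up to sign, of a circuit of real Pauli rotations, and such circuits are universal [23].

## III. Discussion

Removing operator selection gave VULCAN a five- to twentyfold saving on its benchmarks. Theorem 3 shows that training through energy shots can still lose a factor proportional to the number of angles, and that Algorithm 1 recovers it. Theorem 4 removes the exponential cost of the correction. Because the stationary points and the ENPT2 sum are unchanged, neither step adds an approximation to the chemistry.

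| Bottleneck | Earlier approach | This work |
|---|---|---|
| Second moment per shot of the update direction | $O(M^2\lambda^2)$ [6–8] | $O(M\lambda^2)$ |
| Metric tensor | Measured and inverted [9, 10] | Never measured; no inversion bias |
| Training shots on the family of Theorem 3 | $\Omega(M^2\lambda^2/\Delta\varepsilon)$ with energy shots | $\Theta(M\lambda^2/\Delta\varepsilon)$ |
| ENPT2 | $2^N$ memory [4] | Polynomial memory; $\Theta(\rho\lambda^2/\varepsilon^2)$ shots for $a\le1$ |

***Outlook.*** We have run no simulations. Our counts include shot noise, while the percentages of Ref. [4] count noiseless Pauli-term evaluations, so the two savings cannot simply be multiplied. Theorem 2 is a local guarantee that requires Eq. (3). The lower bounds are black-box statements and do not cover methods that exploit the known terms of $H$, such as commuting groups. Section IV B shows how Algorithm 1 can use such groups too.

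The circuits are more demanding than those of Ref. [4]. A block encoding may contain more gates than the ansatz. A heralded training shot has $\ell+3$ passes on average, about 39 for $M=1326$ and $\kappa=1$. Increasing $\kappa$ shortens it and raises the variance bound. Hardware errors must also be rarer than true heralds, which is especially restrictive for Algorithm 2. The natural setting is thus early fault tolerance. When long sequences of Hamiltonian calls are affordable, phase estimation or the methods of Ref. [14] can be cheaper.

***Concluding remarks.*** With one Hamiltonian call per shot, the costs of training and of the perturbative correction are now matched by lower bounds. It remains open whether the factor $M$ can be gained for general circuits when the maximum number of passes, and not just its mean, is constant.

## IV. Methods

### A. Inverting the metric with random Grover iterations

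Introduce an $M$-level index register with uniform superposition $|u\rangle$, and define

$$W=\sum_k|k\rangle\langle k|\otimes\partial_kU,\qquad \Pi_{\rm in}=|u\rangle\langle u|\otimes I,\qquad \Pi_{\rm out}=I\otimes|\psi_0\rangle\langle\psi_0|.$$

The operator $\partial_kU$ is $U$ with $A_k$ inserted at position $k$. Hence $W$ is unitary and takes one pass. Unary iteration [21] controls the insertions with $O(M)$ Toffoli gates and $O(\log M)$ ancillas. For any vector $y$,

$$\Pi_{\rm out}W^\dagger|u\rangle|y\rangle=M^{-1/2}|J^Ty\rangle|\psi_0\rangle.\tag{5}$$

Let $Q=W^\dagger(2\Pi_{\rm in}-I)W(I-2\Pi_{\rm out})$. Define the real matrices $F_n$ by

$$\Pi_{\rm out}Q^nW^\dagger|u\rangle|y\rangle=|F_ny\rangle|\psi_0\rangle.$$

**Lemma.** *Draw $n\ge0$ with probability $(1-q)q^n$, where $q=(\ell-1)/(\ell+1)$. Then $\mathbb E(2n+1)=\ell$ and*

$$\mathbb EF_n=\frac{\ell}{\sqrt M}(I+G/\kappa)^{-1}J^T.\tag{6}$$

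*Proof.* The mean of $2n+1$ is $(1+q)/(1-q)=\ell$.

Let $y$ be a unit eigenvector of $JJ^T$ with eigenvalue $s^2$. Since $s^2\le\operatorname{tr}G=M$, we may write $s^2=M\sin^2\varphi$ with $\varphi\in[0,\pi/2]$. Put $\chi=W^\dagger|u\rangle|y\rangle$ and $P=W^\dagger\Pi_{\rm in}W$. Equation (5) gives

$$\|\Pi_{\rm out}\chi\|=\sin\varphi,\qquad P\chi=\chi,\qquad P\,\Pi_{\rm out}\chi=\sin^2\!\varphi\;\chi.$$

Thus $P$ acts as $|\chi\rangle\langle\chi|$ on the span of $\chi$ and $\Pi_{\rm out}\chi$. On that plane $Q$ is the Grover rotation by $2\varphi$, so

$$F_ny=\frac{\sin(2n+1)\varphi}{\sin\varphi}\,\frac{J^Ty}{\sqrt M}.$$

For $\varphi=0$, both $F_ny$ and $J^Ty$ vanish. For $\varphi=\pi/2$, the formula follows from $Q\chi=-\chi$.

The imaginary part of $(1-q)e^{i\varphi}/(1-qe^{2i\varphi})$ gives

$$\mathbb E\,\frac{\sin(2n+1)\varphi}{\sin\varphi}=\frac{1-q^2}{(1-q)^2+4q\sin^2\varphi}=\frac{\ell}{1+(\ell^2-1)\sin^2\varphi}=\frac{\ell}{1+s^2/\kappa}.$$

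Since $GJ^Ty=s^2J^Ty$, this proves Eq. (6) on an eigenbasis of $JJ^T$. ∎

### B. The heralded training circuit

> **Algorithm 1.** Set $\alpha^2=1/(\ell+1)$ and $\beta^2=1-\alpha^2$.
>
> 1. Prepare a control qubit in $\alpha|0\rangle+\beta|1\rangle$ and the other registers in $|0\rangle_f|u\rangle|\psi_0\rangle$.
> 2. Apply $U$, then $B$ conditioned on the control, then $U^\dagger$.
> 3. Measure only the projector
> $$|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes|0\rangle\langle0|_f\otimes(I-\Pi_{\rm out}).$$
> If the outcome is negative, return $0$.
> 4. Draw $n$ as in the Lemma. Apply $U$ and then $Q^nW^\dagger$, conditioning all insertions and reflections on the control.
> 5. Measure the control in the $X$ basis (outcome $z=\pm1$), the index (outcome $k$) and the system. If the system is in $\psi_0$, return $\hat v=\lambda Mz\,e_k/(\alpha\beta\ell)$. Otherwise return $0$.

*Proof of Theorem 1.* After a positive herald and the following $U$, the unnormalized state is

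$$\alpha|0\rangle|u\rangle|\psi\rangle+\frac\beta\lambda|1\rangle|u\rangle|r\rangle.$$

The herald probability is therefore

$$p=\alpha^2+\frac{\beta^2\sigma^2}{\lambda^2}=\frac{1+\zeta}{\ell+1}.$$

On the branch with control 0, the rest of step 4 reduces to $U^\dagger$. The component with the system in $\psi_0$ is then $\alpha|0\rangle|u\rangle+(\beta/\lambda)|1\rangle|F_nr\rangle$. Given $n$, the nonzero output labeled $(z,k)$ has probability

$$\frac12\left(\frac{\alpha}{\sqrt M}+z\,\frac{\beta\,(F_nr)_k}{\lambda}\right)^2.$$

Multiplying by $z$ and summing over $z$ gives $2\alpha\beta(F_nr)_k/(\lambda\sqrt M)$. By the Lemma, $\mathbb EF_nr=\ell v/(2\sqrt M)$. The average over $n$ is thus $\alpha\beta\ell v_k/(\lambda M)$, which proves $\mathbb E\hat v=v$.

A nonzero output requires a positive herald. Using $M=\kappa(\ell^2-1)$,

$$\mathbb E\|\hat v\|^2\le\frac{p\,\lambda^2M^2}{\alpha^2\beta^2\ell^2}=(1+\zeta)\,\kappa M\lambda^2\,(1-\ell^{-2})(1+\ell^{-1}).$$

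The product of the last two factors is at most $32/27<6/5$. Step 2 uses two passes and step 4 uses $2n+2$, so the mean is $2+p(\ell+1)=3+\zeta$.

For the variant, take $\alpha=\beta=1/\sqrt2$. Replace $B$ by a signed Pauli term drawn with probability $|h_a|/\lambda$. The mean output is linear in this real unitary, whose expectation is $H/\lambda$, so it is unchanged. Finally, $\|\hat v\|^2\le4\lambda^2M^2/\ell^2\le4\kappa M\lambda^2$, and $p\le1$ bounds the mean number of passes by $\ell+3$. ∎

*Commuting groups.* Write $H=\text{const}+\sum_\gamma H_\gamma$, where the fragments are real and efficiently diagonalizable. Let $H'_\gamma$ be $H_\gamma$ with its eigenvalues clipped to $[-R_\gamma,R_\gamma]$. For $\xi$ uniform on $[-1,1]$,

$$H'_\gamma=R_\gamma\,\mathbb E\operatorname{sgn}(H_\gamma-\xi R_\gamma).$$

The variant therefore applies to these random reflections with $\lambda=\sum_\gamma R_\gamma$. Because $2s/(1+s^2/\kappa)\le\sqrt\kappa$, the bias is at most $\sqrt\kappa\sum_\gamma\|(H_\gamma-H'_\gamma)\psi\|$. After centering, each $R_\gamma$ only has to cover the fluctuations of its fragment in the state $\psi$.

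### C. Convergence

*Proof of Theorem 2.* Write $X_t=E(\theta_t)-E_*\ge0$. Each update changes at most one coordinate, so Taylor's theorem involves only the diagonal bound $L$. For $\theta_t\in\mathcal R$, Eqs. (2) and (3) give

$$\mathbb E[X_{t+1}\mid\theta_t]\le X_t-\frac{g\cdot v}{\mu n_t}+\frac{L\,\mathbb E\|\hat v\|^2}{2\mu^2n_t^2}\le\Big(1-\frac2{n_t}\Big)X_t+\frac C{n_t^2}.\tag{7}$$

Let $\tau$ be the first exit time from $\mathcal R$. Summing Eq. (7) up to that time yields

$$\mathbb EX_{\min(T,\tau)}\le\delta_0+\sum_{t\ge0}\frac{C}{n_t^2}\le\delta_0+\frac C{n_0-1}=2\delta_0.$$

Markov's inequality gives $\Pr[\tau\le T]\le2\delta_0/\delta_1$.

Now set $x_t=\mathbb E[X_t\mathbf 1_{\tau>t}]$. Equation (7) implies $x_{t+1}\le(1-2/n_t)x_t+C/n_t^2$, with $n_t\ge2$ and $x_0\le C/(n_0-1)$. Since

$$\frac{1-2/n}{n-1}+\frac1{n^2}\le\frac1n,$$

induction gives $x_T\le C/(n_T-1)\le C/T$. A second use of Markov's inequality completes the proof. ∎

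### D. Lower bound for training

We first record a property of the oracle (4). If $\|H\|,\|H'\|\le\lambda/2$, then

$$\|B_H-B_{H'}\|\le2\|H-H'\|/\lambda.\tag{8}$$

To see this, expand $\sqrt{1-h^2}=1-\sum_{n\ge1}c_nh^{2n}$, where $c_n>0$ and $h=H/\lambda$. Use $\|h^{2n}-h'^{2n}\|\le2n\,2^{1-2n}\|h-h'\|$. The resulting series is the magnitude of the derivative of the square root at $1/2$, namely $1/\sqrt3<1$.

*Proof of Theorem 3.* On $M$ qubits, let $\psi_0$ be the all-zero state, and let $D_k$ have a single 1 at position $k$. Put $R^2=800\varepsilon\Delta$, with $c$ small enough that $R\le\Delta/4$. The family is

$$H_x=\Delta\big(I-|\psi_0\rangle\langle\psi_0|\big)+\sum_kx_k\big(|D_k\rangle\langle\psi_0|+|\psi_0\rangle\langle D_k|\big),\qquad |x_k|\le R/\sqrt M.$$

Diagonalizing one $2\times2$ block shows that $\|H_x\|\le2\Delta$, that the gap is at least $\Delta$, and that $E_g\ge-\|x\|^2/\Delta$. The ground projector $P_x$ satisfies

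$$\langle D_k|P_x|\psi_0\rangle=-\frac{x_k}{\sqrt{\Delta^2+4\|x\|^2}}.$$

For $\|x\|\le\Delta/4$, the map $x\mapsto x/\sqrt{\Delta^2+4\|x\|^2}$ has a symmetric Jacobian bounded below by $I/(2\Delta)$. Hence $\|x-x'\|\le2\Delta\|P_x-P_{x'}\|$.

*(a) From states to parameters.* Let $\hat x$ label the member of the family whose ground state is closest to the output. On success, the output has infidelity at most $\varepsilon/\Delta$. Then $\|P_x-P_{\hat x}\|\le2\sqrt{\varepsilon/\Delta}$, so $\|\hat x-x\|^2\le16\varepsilon\Delta$. On failure, $\|\hat x-x\|^2\le4R^2$. Therefore

$$\mathbb E\|\hat x-x\|^2\le16\varepsilon\Delta+\frac{4R^2}{200}=\frac{R^2}{25}.\tag{9}$$

*Information per shot.* After deferring measurements, a shot is a projective measurement of a pure state $\phi_x$. By Eq. (8), $\|\partial\phi_x\|\le2/\lambda$ along every unit direction in $x$. For outcome probabilities $p_o=\|\Pi_o\phi_x\|^2$, Cauchy–Schwarz gives

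$$\sum_o\frac{(\partial p_o)^2}{p_o}\le4\|\partial\phi_x\|^2\le\frac{16}{\lambda^2}.$$

Since $\sum_o\nabla p_o=0$, the Fisher matrix has rank at most $K'=\min(K-1,M)$. Its trace is thus at most $16K'/\lambda^2$. By the chain rule, the Fisher matrix $\mathcal F$ of $T$ adaptive shots has trace at most $16TK'/\lambda^2$. Trace bounds of this kind are also used in communication-constrained statistics [24].

Give each $x_k$ an independent prior density proportional to $\cos^2(\pi\sqrt M x_k/2R)$. The Fisher information of this prior has trace $\pi^2M^2/R^2$. The multivariate van Trees inequality [25] states that, on average over the prior,

$$\mathbb E\|\hat x-x\|^2\ge\frac{M^2}{\mathbb E\operatorname{tr}\mathcal F+\pi^2M^2/R^2}.$$

Together with Eq. (9), this gives $16TK'/\lambda^2\ge(25-\pi^2)M^2/R^2$, which implies (a).

*(b)* Take $A_k=-iY_k$, $\kappa=1$ and $\theta_0=0$. Then $G=I$ and

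$$E=\Delta(1-\Omega)+2\Omega\sum_kx_k\tan\theta_k,\qquad \Omega=\prod_k\cos^2\theta_k.$$

Write $t=(\tan\theta_k)_k$. Then $\nabla\Omega=-2\Omega t$ and $\nabla^2\Omega=\Omega\,(4tt^T-2\operatorname{diag}\sec^2\theta_k)$. For $\|\theta\|\le1/2$, it follows that

$$\nabla^2E=2\Delta I+O(\Delta\|\theta\|^2+\|x\|\|\theta\|)$$

in operator norm, uniformly in $M$. So $\nabla^2E\ge\Delta I$ on a ball of universal radius.

The energy is $\pi$-periodic in each angle, so we may take $|\theta_k|\le\pi/2$. Then $\Omega\le e^{-\|\theta\|^2}$, while $E\ge\Delta(1-\Omega)-\|x\|$ and $E_*\le0$. Choose $\delta_1$ to be a small universal multiple of $\Delta$. For small $c$, the set $\mathcal R$ lies inside the ball. Strong convexity gives $g\cdot v=\|g\|^2/2\ge\Delta(E-E_*)$ there, so $\mu=\Delta/2$.

We may also take $L=8\Delta$ and $\delta_0=800\varepsilon$. The condition $\zeta\le1$ holds everywhere, because $\sigma\le2\Delta$. Evaluating $E$ at $\theta=-x/\Delta$ gives $E_*-E_g=O(\varepsilon^2/\Delta)\le\varepsilon/2$. For small $c$, we have $2\delta_0/\delta_1\le1/400$, and Theorem 2 at accuracy $\varepsilon/2$ gives (b). ∎

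### E. ENPT2 from first-passage times

> **Algorithm 2.** Set $b=\lceil\lambda/(a\Delta)\rceil$.
>
> 1. Apply $U^\dagger BU$ to $|0\rangle_f|\psi_0\rangle$ and measure all qubits. Unless the flag is 0 and the determinant is some $D_j\ne\psi_0$, return $0$.
> 2. Start a counter at 0. At each step, toss a fair coin. On heads, add an energy shot taken on $U|D_j\rangle$. On tails, subtract an energy shot taken on $U|\psi_0\rangle$.
> 3. Let $\tau$ be the first step at which the counter equals $b$. Return $Y=-\lambda\tau/(2b)$.

*Proof of Theorem 4.* (a) Step 1 heralds $j$ with probability $w_j^2/\lambda^2$. The counter then performs a $\pm1$ random walk with drift $m=d_j/(2\lambda)>0$. Wald's identities [26] give

$$\mathbb E\tau=\frac bm,\qquad \operatorname{Var}\tau=\frac{b(1-m^2)}{m^3}.$$

Consequently,

$$\mathbb EY=-\sum_j\frac{w_j^2}{\lambda^2}\cdot\frac{\lambda}{2b}\cdot\frac{2b\lambda}{d_j}=E^{(2)},$$

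$$\mathbb EY^2\le\lambda^2\sum_j\frac{w_j^2}{d_j^2}\Big(1+\frac{2\lambda}{b\,d_j}\Big)\le(1+2a)\rho\lambda^2.$$

The expected number of shots is $1+2b|E^{(2)}|/\lambda$. If some $w_j\ne0$, then $\Delta\le2\lambda$, so this is at most $1+2a+4a^2\le(1+2a)^2$.

(b) Put $t=\varepsilon/\sqrt\rho$, and define the unit vector $|y\rangle=\rho^{-1/2}\sum_j(w_j/d_j)|D_j\rangle$. Let

$$H'=H+t\,U\big(|y\rangle\langle\psi_0|+|\psi_0\rangle\langle y|\big)U^\dagger.$$

Then $\|H'\|\le\lambda/2$, the denominators are unchanged, and $w$ becomes $w+ty$. The correction decreases by more than $2t\sqrt\rho=2\varepsilon$. The two measurement records of a successful protocol must therefore have total variation distance at least $1/2$. Their Bhattacharyya coefficient $\sum\sqrt{pp'}$ is then at most $\sqrt3/2$.

By Eq. (8), the two final states of any single shot are within distance $2t/\lambda$. Their outcome distributions have coefficient at least $1-2t^2/\lambda^2$. Conditioning successively on earlier outcomes gives a coefficient of at least $1-2Tt^2/\lambda^2$ for the full records. Hence

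$$T\ge\Big(1-\frac{\sqrt3}2\Big)\frac{\lambda^2}{2t^2}\ge\frac{\rho\lambda^2}{15\varepsilon^2}.\qquad∎$$

*Small or negative denominators.* Treat $\Delta$ as a chosen threshold and take $b\ge\lambda/\Delta$. Stop each walk after at most $\tau_{\max}$ steps, where $\Gamma=\tau_{\max}\Delta/(2b\lambda)\ge2$. The mean output becomes $-\sum_jw_j^2f(d_j)$, with

$$f(d)=\frac{\mathbb E\min(\tau,\tau_{\max})}{2b\lambda}\in(0,\Gamma/\Delta].$$

Let $Z$ be the position of the unstopped walk at time $\tau_{\max}$. For $d\ge\Delta$, we have $mb\ge1/2$ and $m\tau_{\max}\ge\Gamma b$. Wald's identity, the bound $y_+\le e^{my}/(em)$ and Hoeffding's lemma give

$$0\le1-d\,f(d)\le\frac{\mathbb E(b-Z)_+}{b}\le\frac{e^{mb-m^2\tau_{\max}/2}}{e\,mb}\le2e^{-\Gamma/4}.$$

Terms above the threshold are thus reproduced with exponentially small relative error. The remaining terms contribute at most $(\Gamma/\Delta)\sum_{d_j<\Delta}w_j^2$ in magnitude.

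## Data availability

No data were generated. Numerical values are either quoted from Ref. [4] or obtained by substitution into the stated bounds.
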